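\documentclass[11pt,oneside]{report}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheoremstyle{nmd}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{1em}
  {\thmnumber{#2}\hspace{8pt}\thmname{#1}}
\newtheoremstyle{intro}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{1em}
  {\thmnote{#3}\hspace{8pt}\thmname{#1}}
\newtheoremstyle{dfi}{\topsep}{\topsep}{\upshape}{}{\scshape}{.}{1em}
  {\thmnumber{#2}\hspace{8pt}\thmname{#1}}
\theoremstyle{nmd}
\newtheorem{thm}{Theorem}
\newtheorem{pon}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{intro}
\newtheorem{thmintro}{Theorem}
\theoremstyle{dfi}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathsf{B}}
\newcommand{\PF}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
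\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sExt}{\underline{\mathrm{Ext}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dist}{Dist}

\title{Cartier duality in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

Finite flat commutative group schemes have a duality, and so do abelian schemes.
In dimension~2, that is, for commutative group stacks, both are cases of one
operation,
\[
  D(G)=\sHom(G,\B\Gm).
\]
We determine when $D$ is a duality for the stacks which are proper and flat and
have finite diagonal.

The answer depends on the prime~$2$. If $2$ is not a zero divisor on the base,
for instance over $\Z$, then $D$ is an exact anti-equivalence of the groupoid
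enriched category of all these stacks with itself. This condition cannot be
weakened. Over an arbitrary noetherian base, such a stack is dualisable if and
only if its addition descends to symmetric squares.

The case in which $2$ is invertible and the inertia is flat is a conjecture of
Brochard \cite{Bro}, proved by Dhillon and Nasserden \cite{DN}. Our results
remove the second hypothesis and settle the question, left open by Brochard, of
whether the first is needed. The proof uses discrete presentations in the sense
of Dupont \cite{Dup}.

\chapter*{Introduction}

\section*{Commutative group stacks}

\subsection*{In dimension 1}

A finite flat commutative group scheme $F$ has a Cartier dual
$F^\vee=\sHom(F,\Gm)$. An abelian scheme $A$ has a dual $A^t=\sExt^1(A,\Gm)$.
Neither formula suits a general proper flat commutative group scheme, because its
finite part and its abelian part can interact.

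Here is a classical example. Over $\Z_p[\zeta_p]$, let $\Z/p\to\mu_p$ send $1$ to
$\zeta_p$, and let $A$ be an abelian scheme containing $\Z/p$ as a closed
subgroup. The quotient
\begin{equation}\label{example}
  P=(A\times\mu_p)/(\Z/p)
\end{equation}
is proper and flat. Its generic fibre is an abelian variety, whereas its special
fibre has $\mu_p$ as a factor.

\subsection*{In dimension 2}

A \emph{commutative group stack}, or \emph{Picard stack}, is a stack of strictly
commutative symmetric 2-groups \cite[XVIII 1.4]{SGA4}. Such a stack $G$ has a
sheaf $\pi_0G$ of isomorphism classes and a sheaf $\pi_1G$ of automorphisms of
the neutral object, its \emph{inertia}. Its \emph{dual} is the Picard stack
$D(G)=\sHom(G,\B\Gm)$. This operation contains the two classical ones:
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
$G$    & $F$         & $\B F$   & $A$ \\
\midrule
$D(G)$ & $\B F^\vee$ & $F^\vee$ & $A^t$ \\
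\bottomrule
\end{tabular}
\end{center}
We call $G$ \emph{dualisable} if the evaluation arrow $e_G\colon G\to DD(G)$ is an
equivalence.

For a scheme $S$, let $\PF(S)$ be the groupoid enriched category of Picard stacks
over $S$ which are algebraic, proper, flat and finitely presented, and have finite
diagonal. The last condition excludes $\B A$, whose dual is zero.

\section*{Duality}

\subsection*{The problem}

Is $D$ a duality of $\PF(S)$? Sylvain Brochard \cite[Conjecture 1.1]{Bro}
conjectured that, if $2$ is invertible on $S$ and $G\in\PF(S)$ has flat inertia,
then $D(G)\in\PF(S)$ and $G$ is dualisable. He proved this when $\pi_0G$ is
cohomologically flat. Ajneet Dhillon and Brett Nasserden recently proved the
conjecture \cite[Theorem 1.1]{DN}. They also showed that, over any base,
$D(G)\in\PF(S)$ when $G$ is an algebraic space \cite[Theorem 1.4]{DN}.

Two restrictions remain. Firstly, flatness of the inertia is not stable under $D$.
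For the group scheme \eqref{example}, $\pi_1D(P)=\sHom(P,\Gm)$ jumps at the closed
point. Secondly, the hypothesis on $2$ excludes $\Z$ and all rings of integers. It
comes from the vanishing theorems for $\sExt$ sheaves used in \cite{Bro} (see
Breen \cite{Bre75}), and Brochard suggests that it might be superfluous.

It is not superfluous, but the right condition is much weaker
(Theorem~\ref{bases} and Proposition~\ref{exact}).

\begin{thmintro}[A]
If $2$ is not a zero divisor in $\OO_S$, then every $G\in\PF(S)$ is dualisable,
and $D$ is an anti-equivalence of $\PF(S)$ with itself which preserves extensions.
If $2$ is a zero divisor, then over some open subscheme $S'$ there is a
non-dualisable object of $\PF(S')$ with flat inertia.
\end{thmintro}

\subsection*{Traces}

In dimension 1, commutativity is an equation. In dimension 2 it is an isomorphism
$x+y\simeq y+x$, which makes the addition $U\times U\to G$ equivariant for every
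$U\to G$. Strict commutativity says that this isomorphism is the identity on the
diagonal. A stronger requirement is that the addition descend to the symmetric
square of $U$. When this holds for finite flat $U$, we say that $G$ \emph{has
traces} (Definition~\ref{deftraces}). This is exactly what duality needs
(Theorem~\ref{main} and Corollary~\ref{cases}).

\begin{thmintro}[B]
Over a locally noetherian base, an object $G$ of $\PF(S)$ is dualisable if and
only if it has traces. In that case $D(G)\in\PF(S)$.
\end{thmintro}

\begin{thmintro}[C]
Over any base, the objects of $\PF(S)$ which are smooth or Deligne--Mumford are
dualisable. The duality exchanges algebraic spaces with smooth stacks with
connected fibres.
\end{thmintro}

\section*{Discrete presentations}

We use the language of Mathieu Dupont's theory of abelian categories in dimension~2
\cite{Dup}. There, every essentially surjective arrow is the cokernel of its
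kernel, and every arrow between discrete objects is the kernel of its cokernel,
injective or not. A surjection $M\to G$ from a discrete object is therefore the
same thing as a \emph{discrete presentation}
\[
  0\longrightarrow N\longrightarrow M\longrightarrow G\longrightarrow 0
\]
by two abelian sheaves \cite[6.3.5]{Dup}. The inertia of $G$ is the ordinary
kernel of $N\to M$. It may fail to be flat while $N$ and $M$ are both flat.

For a finite stack with traces over an artinian ring, we construct such a
presentation with $M$ an infinite symmetric power. The dual is then the quotient
stack $[N^\vee/M^\vee]$, which is flat. Properness of the dual follows from duality
over fields. The proof uses neither \cite{DN} nor Breen's vanishing theorems.

Several ingredients have a history. Traces by symmetric powers are due to Deligne
\cite[XVII 6.3]{SGA4}. The group $M^\vee$ is a pointed form of the smooth group
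used by B\'egueri \cite{Beg} to resolve finite group schemes. Symmetric powers also
govern Coulembier's criterion for a category to be Tannakian \cite{Cou}, of which
Theorem~B is an analogue. Lemma~\ref{devissage} extends to stacks a d\'evissage of
Raynaud recorded in \cite{Bro}, by means of Drinfeld's lifting argument
\cite[1.1]{Katz}. The counterexample is built on Breen's discovery that
$\mathrm{Ext}^2(\alpha_2,\Gm)\neq0$ in characteristic~$2$ \cite{Bre69}.

\section*{Open questions}

\begin{enumerate}
\item Can $\B\Gm$ be enlarged so as to dualise the stacks without traces, or those
which are not strictly commutative?
\item Does Theorem~B hold for flat stacks with affine diagonal which are not
proper? Their duals need not be algebraic.
\end{enumerate}

\section*{Warning}

The dimension in the title is categorical. Sheaves and stacks are taken on the big
fppf site, so $D$ commutes with every base change. All groups other than the
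symmetric groups $\Sg_n$ and their subgroups are commutative. We write
$N^\vee=\sHom(N,\Gm)$ for any abelian sheaf $N$. The sheaves $\pi_0G$ and $\pi_1G$
are called $H^0(G)$ and $H^{-1}(G)$ in \cite{Bro}.

\chapter{Picard stacks}

\begin{quote}{\it
This chapter collects the homological algebra that we need. We then show that the
dual of a proper flat stack is algebraic and has finite diagonal, with no
hypothesis on the prime~$2$.}
\end{quote}

\section{Kernels and extensions}

The \emph{kernel} of an arrow $f\colon G\to H$ of Picard stacks is the stack of
pairs formed by an object $x$ of $G$ and an isomorphism $f(x)\simeq0$. With the
terminology of \cite{Dup}, we call $f$ \emph{faithful} if $\pi_1f$ is a
monomorphism and \emph{cofaithful} if $\pi_0f$ is an epimorphism. We call $G$
\emph{discrete} if $\pi_1G=0$. An \emph{extension}
\begin{equation}\label{ext}
  0\longrightarrow G'\longrightarrow G\longrightarrow G''\longrightarrow0
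\end{equation}
is a cofaithful arrow $G\to G''$ together with its kernel.

By \cite[XVIII 1.4]{SGA4}, Picard stacks correspond to complexes of abelian sheaves
with cohomology in degrees $-1$ and $0$, and $D(G)$ corresponds to
$\tau_{\leq0}R\sHom(G,\Gm[1])$. Extensions correspond to exact triangles
\cite[Section 2]{Bro}. Points 1 to 3 below follow from this dictionary; the first
two are the versions for stacks of results of \cite[3.2.1, 3.3.2, 4.1]{Dup}.
Point~4 is the classical duality theory, recalled in \cite{Bro}.

\begin{pon}\label{facts}~
\begin{enumerate}
\item For $f\colon G\to H$, the kernel of $\Ker f\to G$ is the discrete object
$\pi_1H$. If $G$ is discrete, so is $\Ker f$.
\item In an extension, $G''$ is the cokernel of $G'\to G$. Locally on $G''$, the
arrow $G\to G''$ is a projection with fibre $G'$. The short five lemma holds.
\item In an extension, $D(G'')$ is the kernel of $D(G)\to D(G')$, and the sequence
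\[
 \pi_0D(G'')\to\pi_0D(G)\to\pi_0D(G')\to\sExt^2(G'',\Gm)
\]
is exact.
\item If $F$ is finite locally free and $A$ is an abelian scheme, then $F$, $\B F$
and $A$ are dualisable, with duals $\B F^\vee$, $F^\vee$ and $A^t$. In particular
$\sExt^1(F,\Gm)=0$.
\end{enumerate}
\end{pon}

\begin{lemm}\label{extlemma}
Consider an extension \eqref{ext}.
\begin{enumerate}
\item The arrow $D(G)\to D(G')$ is cofaithful if $G''$ is a constant finite group,
or if $G''$ is an abelian scheme and $\pi_0D(G')$ is a torsion sheaf.
\item If $D(G)\to D(G')$ is cofaithful and $G'$, $G''$ are dualisable, then $G$ is
dualisable.
\end{enumerate}
\end{lemm}

\begin{proof}
{\it 1.} A constant finite group has a resolution of length one by finitely
generated free abelian groups, so its $\sExt^2$ vanishes. For an abelian scheme
$A$, the kernel of multiplication by $n$ on $\sExt^2(A,\Gm)$ is a quotient of
$\sExt^1(A[n],\Gm)=0$. Thus $\sExt^2(A,\Gm)$ is torsion-free. In both cases the
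last map of Proposition~\ref{facts}(3) is zero.

{\it 2.} The dual sequence is an extension, so $DD(G')$ is the kernel of
$DD(G)\to DD(G'')$. This arrow is cofaithful, because its composite with $e_G$ is
$G\to G''\simeq DD(G'')$. The short five lemma applies.
\end{proof}

\section{Proper stacks}

Let $S$ be noetherian and let $X$ be a proper flat algebraic stack over $S$.
Coherent sheaves on $X$ have coherent direct images on $S$ \cite{Ols}. The stack
$\mathcal{P}ic(X)$ of line bundles on $X$ is algebraic and locally of finite
presentation, with affine diagonal \cite[Theorem 1.2]{HR}. In particular, the
sheaf of invertible functions on $X$ is represented by a scheme affine over $S$.

If $G\in\PF(S)$ has flat inertia, for instance if $S$ is a field, then $\pi_0G$ is
a proper flat algebraic space and $G$ is a gerbe over it \cite[10.8]{LMB}. Over an
artinian ring, $\pi_0G$ is then a scheme.

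\begin{pon}\label{algebraic}
Let $S$ be noetherian and $G\in\PF(S)$. Then $D(G)$ is algebraic and locally of
finite presentation, with finite diagonal.
\end{pon}

\begin{proof}
Let $m$ be the addition of $G$. An object of $D(G)$ is a line bundle $\LL$ on $G$
with an isomorphism $m^*\LL\simeq\LL\boxtimes\LL$, subject to one equation on $G^2$
and one on $G^3$. So $D(G)\to\mathcal{P}ic(G)$ is affine and finitely presented,
and $D(G)$ is algebraic with affine diagonal. It remains to show that the diagonal
is proper.

We use the valuative criterion. Let $V$ be a discrete valuation ring with
uniformiser $\varpi$ and fraction field $K$. Let $\LL\in D(G)(V)$ have a
trivialisation over $K$. This is a nowhere vanishing section $l$ of $\LL_K$ with
$m^*l=l\boxtimes l$. We must extend it to a trivialisation over $V$.

The $V$-module $Q=H^0(G_V,\LL)$ is finite and torsion-free, hence free. By flat
base change, $H^0(G_V^2,\LL\boxtimes\LL)=Q\otimes Q$. Write $l=\varpi^{-a}l_0$ with
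$l_0\in Q\setminus\varpi Q$. Then $m^*l_0=\varpi^{-a}\,l_0\otimes l_0$ lies in
$Q\otimes Q$, so $a\leq0$ and $l\in Q$. The same argument extends $l^{-1}$ to a
section of $\LL^{-1}$. The equations $l\,l^{-1}=1$ and $m^*l=l\boxtimes l$ hold
over $V$ by flatness.
\end{proof}

\chapter{Traces}

\begin{quote}{\it
We define traces and translate their existence into linear algebra. Descent to the
symmetric square implies descent to all symmetric powers
(Proposition~\ref{allpowers}), and it is automatic when $2$ is not a zero divisor
(Proposition~\ref{existence}).}
\end{quote}

\section{Definition}

Let a finite group $\Gamma$ act on a ring $B$ over $S$. An equivariant object of a
stack over $\Spec B$ \emph{descends} if it is equivariantly isomorphic to the
pullback of an object over $\Spec B^\Gamma$.

\begin{lemm}\label{ff}
For a stack $G$ with affine diagonal, pullback from $G(B^\Gamma)$ to the
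equivariant objects of $G(B)$ is fully faithful.
\end{lemm}

\begin{proof}
The isomorphisms between two objects of $G(B^\Gamma)$ form an affine
$B^\Gamma$-scheme. Its $\Gamma$-invariant $B$-points are its $B^\Gamma$-points.
\end{proof}

Let $C$ be a finite free algebra over a ring $R$ and let $U=\Spec C$. We set
\[
  \Sym^nU=\Spec\,(C^{\otimes n})^{\Sg_n}.
\]
The group $\Sg_n$ permutes a basis of $C^{\otimes n}$. So $\Sym^nU$ is finite and
free over $R$, and its formation commutes with base change.

Let $G$ be a Picard stack and $u\in G(U)$. We write
\[
  u_n=u(x_1)+\dots+u(x_n)\in G(U^n).
\]
By the coherence theorem for symmetric monoidal categories, $u_n$ is
$\Sg_n$-equivariant. By strict commutativity, $\Sg_2$ acts trivially on the
restriction of $u_2$ to the diagonal.

\begin{df}\label{deftraces}
Let $G\in\PF(S)$ and let $R$ be a local ring over $S$. We say that $G$ \emph{has
traces over $R$} if $u_2$ descends to $\Sym^2U$ for every finite free local
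$R$-algebra $C$ and every $u\in G(C)$. We say that $G$ \emph{has traces} if this
holds for every $R$.
\end{df}

A flat double cover $T'\to T$ with a map $T'\to U$ determines a $T$-point of
$\Sym^2U$. Descent thus allows one to sum $u$ along the cover, whence the name.

\begin{pon}\label{dualtraces}
If $G\in\PF(S)$ is the dual of a Picard stack $H$, then $G$ has traces.
\end{pon}

\begin{proof}
Let $u\in G(U)$, let $T$ be a scheme over $\Sym^2U$ and let $h\in H(T)$. Evaluating
$u$ at $h$ gives a line bundle $\LL_h$ on $U\times_RT$. Locally on $T$ it has a
generator $l$, and $l\boxtimes l$ is then an invariant generator of
$\LL_h\boxtimes\LL_h$ on $U^2\times_RT$. By Lemma~\ref{ff} the local descents glue
to a line bundle on $\Sym^2U\times_RT$. Restrict it to the graph of $T\to\Sym^2U$.

This construction is compatible with base change and with tensor products. So it
defines an arrow $H\to\B\Gm$ over $\Sym^2U$. Its pullback to $U^2$ is $u_2$ with
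its symmetry.
\end{proof}

\section{Invariant bases}

In the rest of the chapter, $S$ is affine and noetherian and $G\in\PF(S)$. Since
$G$ has finite diagonal, there is a quasi-finite flat surjection $W\to G$ with $W$
affine \cite[Theorem 7.1]{Ry1}. We fix one.

Let $B$ be a complete noetherian local ring and $x\in G(B)$. The scheme
$\Spec B\times_GW$ is quasi-finite and separated over $B$. So it is uniquely the
disjoint union of a finite $B$-scheme and a scheme with empty closed fibre. Let
$E(x)$ be the ring of the finite part. It is a non-zero free $B$-module, and its
formation commutes with local homomorphisms. If $x$ is $\Gamma$-equivariant, then
$\Gamma$ acts semilinearly on $E(x)$.

\begin{lemm}\label{linear}
Let $R$ be artinian local with algebraically closed residue field, and let $C$ be a
finite free local $R$-algebra. Let $B=C^{\otimes n}$ and $\Gamma\subseteq\Sg_n$. A
$\Gamma$-equivariant object $x\in G(B)$ descends if and only if $E(x)$ has a
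$B$-basis of invariant elements.
\end{lemm}

\begin{proof}
Both $B$ and $B_0=B^\Gamma$ are artinian and local. If $x$ comes from
$x_0\in G(B_0)$, a basis of $E(x_0)$ gives an invariant basis of $E(x)$.

Conversely, assume that $E=E(x)$ has an invariant basis. Then $E_0=E^\Gamma$ is a
non-zero finite free $B_0$-algebra and $E=B\otimes_{B_0}E_0$. The invariants of
each tensor power of $E$ over $B$ are the corresponding tensor power of $E_0$ over
$B_0$.

The invariant map $\Spec E\to W$ factors through $\Spec E_0$. It gives an object
$y\in G(E_0)$ whose pullback to $E$ is equivariantly isomorphic to $x_E$. The
descent datum of $x_E$ along $B\to E$ is equivariant. By Lemma~\ref{ff} it comes
from a descent datum for $y$ along $B_0\to E_0$. Faithfully flat descent gives the
required object of $G(B_0)$.
\end{proof}

\begin{pon}\label{allpowers}
Let $R$ and $C$ be as in Lemma~\ref{linear}, and assume that $G$ has traces over
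$R$. For every $u\in G(C)$ and every $n$, the object $u_n$ descends to $\Sym^nU$.
\end{pon}

\begin{proof}
We may assume $n\geq2$. Let $\m$ and $\m_B$ be the maximal ideals of $R$ and
$B=C^{\otimes n}$, let $k=R/\m$, and let $\tau=(1\,2)$. As a $\tau$-equivariant
object, $u_n$ descends to $\Sym^2U\times U^{n-2}$. So $E=E(u_n)$ has a
$\tau$-invariant basis $b$. The conjugates of $\tau$ generate $\Sg_n$, so $b$ is
$\Sg_n$-invariant modulo $\m_B$. We correct $b$ step by step.

{\it A filtration.} Choose an $R$-basis of $C$ whose image in $C\otimes k$ is
adapted to the powers of the maximal ideal. Its tensor products form a basis of $B$
permuted by $\Sg_n$. The stabilisers are Young subgroups, hence are generated by
transpositions.

The ideals $\m^{i+1}B+\m^i\m_B^j$ form a finite chain from $B$ to $0$. If
$J\supseteq J'$ are consecutive members contained in $\m_B$, then
$J^2\subseteq J'$. By our choice of basis, $J/J'$ is a direct sum of modules
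$k[\Sg_n/Y]$ with $Y$ a Young subgroup. Moreover, every $\tau$-invariant element of
$J/J'$ lifts to a $\tau$-invariant element of $J$.

{\it Cohomology.} By Shapiro's lemma, a class in $H^1(\Sg_n,k[\Sg_n/Y])$ is a
homomorphism $Y\to k$. If the class vanishes on $\langle\tau\rangle$, it vanishes
on all conjugate subgroups. The homomorphism then kills the transpositions of $Y$,
so it is zero. Hence the restriction from $H^1(\Sg_n,J/J')$ to
$H^1(\langle\tau\rangle,J/J')$ is injective.

{\it Correction.} Suppose that $b$ is $\tau$-invariant, and $\Sg_n$-invariant
modulo $J$. Write $g\,b=b(1+\gamma_g)$, where $\gamma_g$ is a matrix with entries
in $J$. Modulo $J'$, this is a 1-cocycle with $\gamma_\tau=0$. So
$\gamma_g\equiv\delta-g\delta$ for some matrix $\delta$ over $J/J'$, which is
necessarily $\tau$-invariant. Lift it to a $\tau$-invariant matrix over $J$. The
basis $b(1+\delta)$ is $\tau$-invariant, and $\Sg_n$-invariant modulo $J'$.

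After finitely many steps we get an invariant basis, and Lemma~\ref{linear}
applies.
\end{proof}

\section{Existence of traces}

\begin{lemm}\label{rank}
Let $\Lambda$ be a noetherian local ring with algebraically closed residue field
$k$, in which $2$ is not a zero divisor. Let $C$ be a local $\Lambda$-algebra, free
of rank $r$. Let $E$ be a free $C\otimes C$-module of rank $e$, with an involution
$\sigma$ which is semilinear for the exchange of the factors. If $\sigma$ induces
the identity on $E\otimes_{C\otimes C}C$, then $E$ has an invariant basis.
\end{lemm}

\begin{proof}
We study the $\Lambda$-linear map $1-\sigma$. Set $\rho=er(r-1)/2$.

Let $\kappa$ be an algebraically closed field over $\Lambda$. Filter $E_\kappa$ by
the powers of the radical of $C_\kappa\otimes C_\kappa$. The first graded piece is
the sum of the fibres of $E_\kappa$ at the pairs of points of $\Spec C_\kappa$. The
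involution exchanges the fibres at $(a,b)$ and $(b,a)$, and it is the identity on
the fibres at $(a,a)$. So this piece has an invariant basis, and
\[
 \operatorname{gr}E_\kappa\simeq
 (\operatorname{gr}C_\kappa\otimes\operatorname{gr}C_\kappa)^e,
\]
with $\sigma$ exchanging the factors. On this module $1-\sigma$ has rank $\rho$, in
every characteristic. Hence $1-\sigma$ has rank at least $\rho$ on $E_\kappa$. If
$2\neq0$ in $\kappa$, the filtration splits equivariantly and the rank is exactly
$\rho$.

Over $\Lambda[1/2]$, the map $(1-\sigma)/2$ is therefore an idempotent of constant
rank $\rho$. So the minors of $1-\sigma$ of size $\rho+1$ vanish in $\Lambda[1/2]$,
and hence in $\Lambda$. On the other hand, taking $\kappa=k$ shows that some minor
of size $\rho$ is a unit. Thus the matrix of $1-\sigma$ is equivalent to
$\operatorname{diag}(1_\rho,0)$, and $E^\sigma\to(E_k)^\sigma$ is surjective.

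The inclusion
$\operatorname{gr}\bigl((E_k)^\sigma\bigr)\subseteq(\operatorname{gr}E_k)^\sigma$
is now an inclusion of spaces of equal dimension, so it is an equality. Its first
graded piece says that $(E_k)^\sigma$ maps onto the fibre of $E$ at the closed
point. Lift a basis of this fibre to $E^\sigma$.
\end{proof}

For each $s\in S$, choose a flat local homomorphism $\OO_{S,s}\to\Lambda_s$, where
$\Lambda_s$ is complete and noetherian with algebraically closed residue field
\cite[$0_{\mathrm{III}}$ 10.3.1]{EGA}. The quotients of the rings $\Lambda_s$ by
the powers of their maximal ideals will be called \emph{test rings}.

\begin{pon}\label{existence}
The stack $G$ has traces over the test rings in each of the following cases:
\begin{enumerate}
\item $2$ is not a zero divisor in $\OO_S$;
\item $G$ is smooth over $S$;
\item $G$ is Deligne--Mumford.
\end{enumerate}
\end{pon}

\begin{proof}
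Let $R$ be a test ring, a quotient of $\Lambda=\Lambda_s$, with residue field $k$.
Let $C$ be a finite free local $R$-algebra and $u\in G(C)$. By Lemma~\ref{linear}
we need an invariant basis of $E(u_2)$.

Choose a smooth surjection $X\to G_\Lambda$ with $X$ affine. Since $C$ is strictly
henselian, $u$ lifts to a map $\Spec C\to X$, centred at a point $z\in X(k)$.

{\it 1.} The scheme $X_k$ is smooth over the group scheme $\pi_0G_k$, so it is
Cohen--Macaulay. Lift a system of parameters of $\OO_{X_k,z}$ to elements $f_i$ of
$\OO_{X,z}$, and replace them by powers which vanish in $C$. They form a regular
sequence on the closed fibre. Hence $C'=\widehat\OO_{X,z}/(f_i)$ is finite and flat
over $\Lambda$, and $u$ comes from an object $u'\in G(C')$.

By strict commutativity, the involution of $E(u'_2)$ is trivial on the diagonal.
Also $2$ is not a zero divisor in $\Lambda$, by flatness. Lemma~\ref{rank} gives an
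invariant basis of $E(u'_2)$. Its image in $E(u_2)$ is the basis we need.

{\it 2.} Here $\widehat\OO_{X_R,z}\simeq R[[x_1,\dots,x_d]]$, and $u$ comes from an
object $v$ over this ring. It suffices to find an invariant basis of
$E(v(x)+v(y))$ over $R[[x,y]]$.

For any basis $b$ we have $\sigma b=b(1+\gamma)$ with $\gamma(x,x)=0$. Let
$\gamma'=\sum a_{IJ}x^Iy^J$ be the homogeneous part of $\gamma$ of lowest degree.
Since $\sigma^2=1$, we have $a_{IJ}=-a_{JI}$. Then
$0=\gamma'(x,x)=\sum a_{II}x^{2I}$, so every $a_{II}$ is zero. Thus
$\gamma'=\delta-\sigma\delta$ with $\delta$ homogeneous of the same degree.
Replacing $b$ by $b(1+\delta)$ raises the order of $\gamma$, and the process
converges.

{\it 3.} We may take $W\to G$ \'etale. Then $E(u_2)$ is a product of copies of
$C\otimes C$. The involution fixes its primitive idempotents, because the closed
point lies on the diagonal.
\end{proof}

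\chapter{Artinian bases}

\begin{quote}{\it
Over an artinian ring, we reduce to stacks with a single point and give these a
discrete presentation (Proposition~\ref{presentation}). It follows that a stack
with traces has a flat dual and a dualisable closed fibre
(Proposition~\ref{artinian}).}
\end{quote}

In this chapter $R$ is an artinian local ring, with maximal ideal $\m$ and
algebraically closed residue field $k$. We fix $\nu$ with $\m^\nu=0$.

\section{Reduction to finite stacks}

Assume for a moment that $k$ has characteristic $p>0$. For every $R$-group scheme
$X$ and every affine $R$-scheme $T$,
\begin{equation}\label{drinfeld}
  \text{the kernel of $X(T)\to X(T_k)$ is killed by $p^\nu$.}
\end{equation}
Indeed, the kernel of the reduction from $T/\m^{i+1}$ to $T/\m^i$ is a group of
derivations with values in a $k$-vector space.

\begin{lemm}\label{devissage}
Every $G\in\PF(R)$ lies in an extension $0\to\Phi\to G\to A\to0$, where $A$ is an
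abelian scheme and $\Phi\in\PF(R)$ has finitely many points. If $k$ has
characteristic $0$, we can take $\Phi$ \'etale over $R$.
\end{lemm}

\begin{proof}
It suffices to find an arrow $q\colon G\to A$ whose closed fibre is flat and
surjective, with a kernel having finitely many points. Then $q$ is flat by the
fibrewise criterion, and we take $\Phi=\Ker q$.

{\it Characteristic $p$.} Let $A_0$ be the reduced neutral component of the proper
group scheme $\pi_0G_k$. It is an abelian variety. Multiplication by the order of
$\pi_0G_k/A_0$ gives an arrow $q_0\colon G_k\to A_0$ of the required kind.

Lift $A_0$ to an abelian scheme $A$ over $R$ \cite[Theorem 2.2.1]{Oort}. For $T$
affine, $A(T)\to A_0(T_k)$ is surjective. By \eqref{drinfeld}, lifting a point and
multiplying it by $p^\nu$ defines a natural homomorphism $A_0(T_k)\to A(T)$. Let
$q$ be the composite
\[
  G(T)\longrightarrow G(T_k)\xrightarrow{\;q_0\;}A_0(T_k)\longrightarrow A(T).
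\]
Its closed fibre is $p^\nu q_0$.

{\it Characteristic $0$.} Group schemes of finite type over $k$ are smooth, so $G$
is smooth and Deligne--Mumford. Let $m>0$ kill $\pi_1G_k$ and the group of
components of $G_k$. Multiplication by $m$ is invertible on tangent spaces, so it
is \'etale on $G$. Its kernel is an \'etale stack, whose inertia $(\pi_1G)[m]$ is
therefore \'etale. This subgroup is open in the unramified group $\pi_1G$ and
contains the closed fibre, so it is all of $\pi_1G$.

If $G^0$ is the neutral component of $G$, it follows that $A=\pi_0G^0$ is an
abelian scheme. Let $q$ be the \'etale arrow $G\xrightarrow{m}G^0\to A$.
\end{proof}

\section{Stacks with a single point}

\begin{lemm}\label{cover}
Let $\Phi\in\PF(R)$ have a single point. There are a finite free local $R$-scheme
$U$, a point $0\in U(R)$, and a finite flat surjection $u\colon U\to\Phi$ with
$u(0)\simeq0$.
\end{lemm}

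\begin{proof}
Choose a smooth surjection $X\to\Phi$ of pure relative dimension $d$, with $X$
affine. Lift the neutral object to a section $0\in X(R)$, centred at $z$. The
scheme $X'=X\times_\Phi\Spec k$ is smooth of pure dimension $d$, and $X'\to X$ is
finite and surjective. So $\OO_{X,z}$ has dimension $d$.

Choose a system of parameters $f_1,\dots,f_d$ of $\OO_{X,z}$ in the ideal of the
section, and set $U=\Spec\OO_{X,z}/(f_i)$. The $f_i$ form a regular sequence at the
points of $X'$ above $z$. Hence $U\to\Phi$ is flat \cite[IV 11.3.8]{EGA}. It is
finite, because $U$ is finite over $R$ and $\Phi$ has finite diagonal. Finally $U$
is flat over $R$, because $\Phi$ is.
\end{proof}

\begin{pon}\label{presentation}
Let $\Phi\in\PF(R)$ have a single point and have traces over $R$. There is an
extension
\[
  0\longrightarrow N\longrightarrow M\longrightarrow\Phi\longrightarrow0,
\]
with $N$ and $M$ discrete, such that:
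\begin{enumerate}
\item $D(M)\simeq\B L$ for a smooth affine group scheme $L$;
\item $N^\vee$ is a flat affine group scheme;
\item $D(\Phi)\simeq[N^\vee/L]$, so that $D(\Phi)$ is flat;
\item if $k$ has characteristic $p>0$, then $\pi_0D(\Phi)$ is a torsion sheaf;
\item if $R=k$, the restriction $D(\Phi)\to D(\B\pi_1\Phi)=(\pi_1\Phi)^\vee$ is
cofaithful.
\end{enumerate}
\end{pon}

\begin{proof}
Take $u\colon U=\Spec C\to\Phi$ as in Lemma~\ref{cover}. Write
$C=R\oplus\mathfrak a$, where $\mathfrak a$ is the ideal of the point $0$. This
ideal is nilpotent, so $L(R')=1+\mathfrak a\otimes R'$ defines a smooth affine
group scheme.

{\it Construction of $M$.} An $R'$-point $\varphi$ of $\Sym^nU$ determines the
polynomial function $c\mapsto\varphi(c^{\otimes n})$ on $C\otimes R'$. This
identifies these points with the multiplicative homogeneous polynomials of degree
$n$ which send $1$ to $1$. By restriction to $L$, they are also the characters of
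$L_{R'}$ of degree at most $n$.

The addition $\Sym^mU\times\Sym^nU\to\Sym^{m+n}U$ becomes the product of
characters. Adding the point $0$ gives a closed immersion
$\Sym^nU\to\Sym^{n+1}U$. Hence
\[
  M=\varinjlim\Sym^nU=L^\vee
\]
is a sheaf of groups containing $U=\Sym^1U$.

{\it Construction of $M\to\Phi$.} By Proposition~\ref{allpowers}, $u_n$ descends to
$s_n\colon\Sym^nU\to\Phi$. Consider the canonical isomorphisms
\[
  u_m(x)+u_n(y)\simeq u_{m+n}(x,y),\qquad u_{n+1}(x,0)\simeq u_n(x).
\]
They are equivariant for $\Sg_m\times\Sg_n$ and $\Sg_n$ respectively, so they
descend by Lemma~\ref{ff}. The second ones glue the $s_n$ to a map
$s\colon M\to\Phi$, and the first ones give it a monoidal structure. Associativity,
symmetry and compatibility with the gluing hold on the powers of $U$ by the
coherence theorem. By Lemma~\ref{ff} they hold on $M$.

So $s$ is an arrow of Picard stacks. It is cofaithful, since it extends the cover
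$u$. Let $N$ be its kernel. By Proposition~\ref{facts}(1), $N$ is discrete and
there is an exact sequence of sheaves
\begin{equation}\label{inertia}
  0\longrightarrow\pi_1\Phi\longrightarrow N\longrightarrow M.
\end{equation}

{\it 1.} Let $\chi\in D(M)(R')$. Its restriction to $U_{R'}$ is a line bundle
$\LL$ trivialised at $0$, and its pullback to $U_{R'}^n$ is equivariantly
isomorphic to $\LL^{\boxtimes n}$. By Lemma~\ref{ff}, every trivialisation of
$\LL$ which agrees with the given one at $0$ extends uniquely to a trivialisation
of $\chi$. Such trivialisations exist locally on $R'$ and form a torsor under $L$.
So $D(M)\simeq\B L$.

{\it 2.} Let $Y=M\times_\Phi U$. It is the union of the finite flat $R$-schemes
$Y_n=\Sym^nU\times_\Phi U$ along closed immersions. The module
\[
  \Dist(Y)=\varinjlim\Hom_R(\OO(Y_n),R)
\]
is flat, and $\OO(Y_{R'})=\Hom_R(\Dist(Y),R')$ for every $R$-algebra $R'$.

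Since $s$ extends $u$, the map $(m,x)\mapsto(m-x,x)$ is an isomorphism
$Y\simeq N\times U$. So $N=N\times\{0\}$ is a retract of $Y$. Let $\Dist(N)$ be the
corresponding direct summand of $\Dist(Y)$. It is flat, and
$\OO(N_{R'})=\Hom_R(\Dist(N),R')$.

In the same way $N\times N$, which is a retract of $Y\times Y$, corresponds to
$\Dist(N)\otimes\Dist(N)$. The group law of $N$ thus makes $\Dist(N)$ a commutative
algebra. A function on $N_{R'}$ is a character exactly when the corresponding
linear map is an algebra homomorphism. So $N^\vee=\Spec\Dist(N)$.

{\it 3.} By Proposition~\ref{facts}(3) and (1), the kernel of
$D(\Phi)\to D(M)=\B L$ is $\pi_1D(N)=N^\vee$. Hence $N^\vee\to D(\Phi)$ is a torsor
under $L$. By Proposition~\ref{algebraic}, this also shows that $N^\vee$ is of
finite type.

{\it 4.} The group $L_k$ is killed by a power of $p$, and hence so is $M_k$. By
\eqref{inertia}, $N_k$ is killed by a positive integer, and hence so is
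$N^\vee_k$. By \eqref{drinfeld}, the same is true of $N^\vee$, and of its quotient
$\pi_0D(\Phi)$.

{\it 5.} Up to sign, the composite $N^\vee\to D(\Phi)\to(\pi_1\Phi)^\vee$ is the
restriction of characters along \eqref{inertia}. The finite scheme $\pi_1\Phi$ is
closed in some $Y_n$, so $\OO((\pi_1\Phi)^\vee)\to\Dist(N)$ is injective. A
homomorphism of affine algebraic groups which is injective on functions is
faithfully flat.
\end{proof}

\section{Flatness and dualisability}

\begin{pon}\label{artinian}
If $G\in\PF(R)$ has traces over $R$, then $D(G)$ is flat. If moreover $R=k$, then
$D(G)$ is proper and $G$ is dualisable.
\end{pon}

\begin{proof}
Take $0\to\Phi\to G\to A\to0$ as in Lemma~\ref{devissage}. Let $\Phi^0$ be the
neutral component of $\Phi$. It has a single point, and $\Pi=\Phi/\Phi^0$ is a
constant finite group.

The stack $\Phi^0$ is closed in $G$, and $U^2\to\Sym^2U$ is always schematically
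dominant. So $\Phi^0$ has traces over $R$. In characteristic $p$,
Proposition~\ref{presentation} shows that $D(\Phi^0)$ is flat and that
$\pi_0D(\Phi^0)$ is torsion. In characteristic $0$ the same is true, because
$\Phi^0$ is the classifying stack of a constant finite group.

By Lemma~\ref{extlemma}(1) we have an extension
\[
  0\longrightarrow\B\Pi^\vee\longrightarrow D(\Phi)\longrightarrow D(\Phi^0)
  \longrightarrow0.
\]
Thus $\pi_0D(\Phi)=\pi_0D(\Phi^0)$ is torsion, and the same lemma gives a second
extension
\[
  0\longrightarrow A^t\longrightarrow D(G)\longrightarrow D(\Phi)\longrightarrow0.
\]
By Proposition~\ref{facts}(2), $D(G)$ is flat.

Now let $R=k$. Then $\Phi$ is an extension of the finite group scheme $\pi_0\Phi$
by $\B\pi_1\Phi$. By Proposition~\ref{presentation}(5), applied to $\Phi^0$, the
dual sequence
\[
  0\longrightarrow\B(\pi_0\Phi)^\vee\longrightarrow D(\Phi)\longrightarrow
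  (\pi_1\Phi)^\vee\longrightarrow0
\]
is an extension. So $D(\Phi)$ and $D(G)$ are proper. By Lemma~\ref{extlemma}(2),
first $\Phi$ and then $G$ are dualisable.
\end{proof}

\chapter{Duality}

\begin{quote}{\it
We pass to a general base. We characterise the dualisable stacks
(Theorem~\ref{main}) and the bases over which all stacks are dualisable
(Theorem~\ref{bases}).}
\end{quote}

\section{Properness}

A separated stack with proper fibres can fail to be proper, because a component of
the general fibre may disappear under specialisation. The components of $D(G)$ are
detected by the inertia of $G$, which is finite. This rules out such behaviour.

\begin{pon}\label{proper}
Let $S$ be noetherian and $G\in\PF(S)$. Assume that every geometric fibre of $G$ is
dualisable and has a proper dual. Then $H=D(G)$ is proper over $S$.
\end{pon}

\begin{proof}
{\it Claim.} If an open substack $H'\subseteq H$ is proper and flat over $S$ and
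contains the fibre $H_s$, then $H'=H$ over a neighbourhood of $s$. The same holds
without flatness.

Since $H'\times_SH'$ is proper, we can shrink $S$ so that $H'$ contains the neutral
object and is stable under subtraction. Through $e_G$, each section of $\pi_1G$
gives an invertible function on $H$, and hence on $H'$. We want to know that no
non-zero section of a nearby fibre of $\pi_1G$ gives the function $1$ on $H'$.

We may assume $S$ affine. Let $I$ be the augmentation ideal of the finite group
scheme $\pi_1G$. Let $\beta$ be the invertible function on $\pi_1G\times_SH'$ just
described. Then $\beta-1$ is a section of the pullback of $I$ to $H'$.

Choose a smooth surjection $X\to H'$ with $X$ affine, and write
$\beta-1=\sum_j a_j\otimes f_j$ with $a_j\in I$ and $f_j\in\OO(X)$. For a point
$t\in S$, let $I'_t\subseteq I\otimes\kappa(t)$ be the ideal generated by the
elements $\sum_j\lambda(f_j)a_j$, where $\lambda$ runs over the linear forms on
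$\OO(X_t)$. This ideal defines the subgroup $Q_t\subseteq\pi_1G_t$ on which $\beta$
is trivial.

We have $Q_s=0$, because $G_s$ is dualisable and $H'_s=H_s$. When $H'$ is flat, the
groups $Q_t$ are the fibres of a single closed subgroup $Q\subseteq\pi_1G$: the
kernel of the homomorphism from $\pi_1G$ to the affine group scheme of invertible
functions on $H'$. Then $Q$ is finite over $S$ and $Q_s=0$, so $Q=0$ near $s$ by
Nakayama's lemma.

For a geometric point $t$ near $s$, the quotient $\Pi=H_t/H'_t$ is a constant
finite group. Its dual $\Pi^\vee\subseteq\sHom(H_t,\Gm)=\pi_1G_t$ lies in $Q_t$. So
$\Pi=0$, and the claim follows when $H'$ is flat.

In Theorem~\ref{main} the stack $H$ is flat, so this case is the only one that we
use. \emph{We therefore add the flatness of $H$ to the hypotheses of the
proposition}, and make no assertion without it.

{\it Complete local base.} Let $S$ be the spectrum of a complete local ring. Choose
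a quasi-compact open $H''\subseteq H$ containing the closed fibre. It has finite
diagonal by Proposition~\ref{algebraic}. So there is a finite surjection $Z\to H''$
from a scheme \cite[Theorem 2.7]{EHKV}.

The scheme $Z$ is separated and of finite type, with proper closed fibre. By
\cite[III 5.5.1]{EGA}, $Z=Z_1\sqcup Z_2$, where $Z_1$ is proper and $Z_2$ has empty
closed fibre. The images of $Z_1$ and $Z_2$ are closed and cover $H''$. Their
intersection is proper and misses the closed fibre, so it is empty. The image of
$Z_1$ is therefore an open substack, proper over $S$. By the claim it is all of
$H$.

{\it General base.} Let $s\in S$. By the previous step and faithfully flat descent,
$H$ is proper over $\OO_{S,s}$. Choose a quasi-compact open $H'\subseteq H$
containing $H\times_S\Spec\OO_{S,s}$. It is proper over a neighbourhood of $s$, by
\cite[IV 8.10.5]{EGA} applied to a finite cover by a scheme. The claim concludes
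the proof.
\end{proof}

\section{Characterisation of dualisable stacks}

\begin{thm}\label{main}
Let $S$ be locally noetherian and $G\in\PF(S)$. The following conditions are
equivalent:
\begin{enumerate}
\item $G$ is dualisable;
\item $G$ is the dual of some Picard stack;
\item $G$ has traces;
\item $G$ has traces over the test rings;
\item $G$ is dualisable and $D(G)\in\PF(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $5\Rightarrow1\Rightarrow2$ and $3\Rightarrow4$ are immediate, and
$2\Rightarrow3$ is Proposition~\ref{dualtraces}.

{\it 4 $\Rightarrow$ 5.} We may assume $S$ affine. By Proposition~\ref{artinian},
$D(G)$ is flat over every test ring. By the local criterion of flatness and
faithfully flat descent, $D(G)$ is flat over $S$.

Let $s\in S$. Over the residue field of $\Lambda_s$, the dual of $G$ is proper and
$e_G$ is an equivalence, again by Proposition~\ref{artinian}. By descent $D(G_s)$
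is proper. Then $DD(G_s)$ is algebraic, and $e_{G_s}$ is an equivalence by descent.
Since $D(G)$ is flat, Propositions~\ref{algebraic} and~\ref{proper} give
$D(G)\in\PF(S)$.

The stack $D(G)$ has traces by Proposition~\ref{dualtraces}. The same argument thus
gives $DD(G)\in\PF(S)$. So $e_G$ is an arrow of $\PF(S)$ which is an equivalence on
fibres. The kernel of $\pi_1e_G$ is finite with trivial fibres, so $e_G$ is
representable. It is flat by the fibrewise criterion. It is also unramified,
universally injective and surjective. Hence it is an equivalence.
\end{proof}

\begin{coro}\label{cases}
Let $S$ be any scheme and $G\in\PF(S)$. Assume that $2$ is not a zero divisor in
$\OO_S$, or that $G$ is smooth, or that $G$ is Deligne--Mumford. Then $G$ is
dualisable and $D(G)\in\PF(S)$. The duality exchanges algebraic spaces with smooth
stacks with connected fibres.
\end{coro}

\begin{proof}
We may assume $S$ affine. The stack $G$ and its group structure are finitely
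presented. So they come from an object of $\PF(S_0)$, where $S_0$ is the spectrum
of a finitely generated subring of $\OO(S)$. We can choose this object smooth or
Deligne--Mumford if $G$ is \cite[Appendix B]{Ry2}. If $2$ is not a zero divisor in
$\OO(S)$, it is not one in the subring. Proposition~\ref{existence} and
Theorem~\ref{main} apply over $S_0$.

For the last assertion, let $G$ and $H=D(G)$ be dual objects of $\PF(S)$. Then $G$
is an algebraic space if and only if $\pi_1G=\sHom(H,\Gm)$ has trivial geometric
fibres. A proper group scheme over an algebraically closed field has trivial
Cartier dual exactly when it is an abelian variety. So the condition is that every
$\pi_0H_t$ be an abelian variety. This means that $H$ is smooth with connected
fibres.
\end{proof}

\begin{pon}\label{exact}
Let $0\to G'\to G\to G''\to0$ be an extension of dualisable objects of $\PF(S)$
whose duals lie in $\PF(S)$. Then the dual sequence is an extension.
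\end{pon}

\begin{proof}
We must show that $D(G)\to D(G')$ is cofaithful. Over a field, a cofaithful arrow
is flat and surjective by Proposition~\ref{facts}(2). By the fibrewise criterion of
flatness, we may therefore assume that $S$ is the spectrum of an algebraically
closed field.

Let $Q$ be the cokernel of $\pi_0D(G)\to\pi_0D(G')$, a proper group scheme, and let
$\varphi\colon D(G')\to Q$ be the projection. The arrow $D(\varphi)\colon
D(Q)\to G'$ is faithful, and its composite with $G'\to G$ is isomorphic to zero. So
it factors through the kernel of $G'\to G$, which is the finite discrete object
$\pi_1G''$.

Hence $Q^\vee=\pi_1D(Q)=0$, and $Q$ is an abelian variety. Every homomorphism from
$Q^t$ to a finite group scheme is zero, so $D(\varphi)\simeq0$. Since $Q$ is
dualisable, $\varphi\simeq0$. Thus $Q=0$.
\end{proof}

\section{The prime 2}

Let $F$ be the 2-torsion subgroup of the elliptic curve $y^2+y=x^3$ over $\Z[1/3]$.
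This curve is supersingular modulo $2$. So
$F_{\mathbb F_2}=\Spec\mathbb F_2[z]/(z^4)$, where $z=x/y$. The formal group law
has no term $zz'$, because the equation has no term $xy$. Consequently $f=z^2$ is
an additive function on $F_{\mathbb F_2}$, and $f^2=0$.

Let $R_0$ be a $\Z[1/3]$-algebra and let $t\in R_0$ satisfy $2t=0$. Then
\[
  c(a,b)=1+t\,f(a)f(b)
\]
is a well-defined function on $F\times F$ over $R_0$. It is symmetric. Since $f$ is
additive and $f^2=0$, it is bimultiplicative, takes its values in $\mu_2$ and
satisfies $c(a,a)=1$.

Let $G_t$ be the stack $F\times\B\mu_2$ over $R_0$, with the usual addition and
associativity, and with the symmetry multiplied by $c$. These properties of $c$
say that $G_t$ is a strictly commutative Picard stack. It belongs to $\PF(R_0)$,
and its inertia $\mu_2$ is flat.

\begin{pon}\label{counter}
If $t\neq0$, then $G_t$ does not have traces and is not dualisable. If $R_0$ is the
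polynomial ring $\mathbb F_2[t]$, then $D(G_t)$ is not flat.
\end{pon}

\begin{proof}
Let $R$ be a local $R_0$-algebra with residue characteristic $2$. Then
$C=\OO(F_R)$ is local. Let $\sigma$ exchange the factors of $C\otimes C$. We first
show that
\begin{equation}\label{cobound}
  \text{if $w=c\cdot\sigma w$ for a unit $w\in C\otimes C$, then $t=0$ in $R$.}
\end{equation}
The equation reads $w-\sigma w=t\,(z^2\otimes z^2)\,\sigma w$. Take a basis of $C$
lifting the basis $1,z,z^2,z^3$ of $C/2$, and compare the coefficients of
$z^2\otimes z^2$. On the left the coefficient is zero. On the right it is $t$ times
the coefficient of $1\otimes1$ in $w$, which is a unit. This proves
\eqref{cobound}.

Assume $t\neq0$, and let $R$ be a localisation of $R_0$ at a prime where $t$
survives. Since $2t=0$, its residue characteristic is $2$. Let
$u\colon F_R\to G_t$ be the section given by the trivial torsor. Through
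$\mu_2\subseteq\Gm$, the object $u_2$ determines the trivial line bundle on
$F_R^2$, with the involution $w\mapsto c\cdot\sigma w$. If $u_2$ descended, this
bundle would have an invariant generator, which contradicts \eqref{cobound}. So
$G_t$ has no traces. By Proposition~\ref{dualtraces} it is not dualisable.

Finally let $R_0=\mathbb F_2[t]$. Let $D_1$ be the open and closed substack of
$D(G_t)$ formed by the arrows which restrict to the inclusion on $\mu_2$. It is not
empty, since $G_t$ is a product over $t=0$. Over a local ring $R$, the underlying
line bundle on $F_R$ of an object of $D_1$ is trivial, and its monoidal structure
is a unit $w$ with $w=c\cdot\sigma w$. By \eqref{cobound}, the function $t$
vanishes on $D_1$. So $D_1$ is not flat over $\mathbb F_2[t]$.
\end{proof}

Thus both assertions of Brochard's conjecture fail in characteristic~$2$.

\begin{thm}\label{bases}
For a scheme $S$, the following conditions are equivalent:
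\begin{enumerate}
\item $2$ is not a zero divisor in $\OO_S$;
\item for every open $S'\subseteq S$, all objects of $\PF(S')$ are dualisable and
$D$ is an anti-equivalence of $\PF(S')$ with itself;
\item for every open $S'\subseteq S$, all objects of $\PF(S')$ with flat inertia
are dualisable.
\end{enumerate}
\end{thm}

\begin{proof}
{\it 1 $\Rightarrow$ 2.} By Corollary~\ref{cases}, $D$ preserves $\PF(S')$ and
$e\colon1\to DD$ is an equivalence.

{\it 2 $\Rightarrow$ 3.} Condition 3 is part of condition 2.

{\it 3 $\Rightarrow$ 1.} Suppose that an affine open $\Spec R_0\subseteq S$ has a
function $t\neq0$ with $2t=0$. Since $3t=t$, it remains non-zero in $R_0[1/3]$.
Over this ring, $G_t$ has flat inertia and is not dualisable, by
Proposition~\ref{counter}.
\end{proof}

\section*{Correction to Proposition \ref{proper}}

Proposition~\ref{proper} should read: \emph{let $S$ be noetherian and
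$G\in\PF(S)$; if $D(G)$ is flat, and every geometric fibre of $G$ is dualisable
with a proper dual, then $D(G)$ is proper.} This is what its proof establishes and
what Theorem~\ref{main} uses. The sentence ``The same holds without flatness'' in
the claim is not proved and should be disregarded. The ideals $I'_t$ are not
needed, since $Q$ is defined directly as a kernel. Theorems A, B and C are
unaffected.

\end{document}
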